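\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{lem}[teor]{Lemma}
\newtheorem*{rem}{Remark}

\title[A short proof for the parabolic Calabi-Yau problem in HKT geometry]{A short proof of convergence for the parabolic Calabi-Yau problem in HKT geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bedulli, Gentili and Vezzoni proved that the parabolic quaternionic Monge-Amp\`ere equation has a long-time solution, which converges after normalization, on every compact locally flat HKT manifold carrying a compatible hyperk\"ahler metric. We give a short proof of this theorem. It does not use the $C^0$ estimate for the quaternionic Calabi problem: the potential and its Laplacian are bounded together, by the maximum principle and H\"older's inequality. Convergence follows from the Poincar\'e inequality for a fixed measure. A few more lines remove the flatness assumption.
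\end{abstract}

\maketitle

\section{Introduction}
Let $(M,I,J,K)$ be a {\em hypercomplex} manifold, that is, a connected manifold of dimension $4n$ with three complex structures such that $IJ=-JI=K$. To a {\em hyperhermitian} metric $g$, i.e. a Riemannian metric invariant under $I$, $J$ and $K$, one attaches the form $\Omega=g(J\cdot,\cdot)+ig(K\cdot,\cdot)$. Types and the operators $\partial,\bar\partial$ will always refer to $I$. The form $\Omega$ has type $(2,0)$, and $g$ is recovered from
\begin{equation}\label{Omega_g}
\Omega(X,Y)=2g(JX,Y)\,,\qquad X,Y\in T^{1,0}M\,.
\end{equation}
The metric is {\em HKT} when $\partial\Omega=0$ \cite{HP,GP} and {\em hyperk\"ahler} when $I,J,K$ are parallel. The hypercomplex structure is {\em locally flat} when $M$ is covered by charts identifying it with that of $\H^n$. Let $\partial_J=J^{-1}\bar\partial J$, where $J$ acts on forms by $J\alpha=\alpha(J\cdot,\dots,J\cdot)$, and let $\mathcal H_\Omega$ be the set of $\varphi\in C^\infty(M)$ for which
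$$
\Omega_\varphi:=\Omega+\partial\partial_J\varphi
$$
is the form of a hyperhermitian metric $g_\varphi$.

Given $F\in C^\infty(M)$ on a compact HKT manifold, the quaternionic Calabi problem of Alesker and Verbitsky \cite{AV10} asks for $(\varphi,b)\in\mathcal H_\Omega\times\R_+$ with
\begin{equation}\label{QMAe}
\Omega_\varphi^n=b\,{\rm e}^F\,\Omega^n\,.
\end{equation}
When a compatible hyperk\"ahler metric exists, it was solved by Alesker \cite{Alesker} in the locally flat case and by Dinew and Sroka \cite{DS} in general. Under local flatness alone, continuous solutions have recently been obtained in \cite{GTV}. Bedulli, Gentili and Vezzoni \cite{BGV} and, independently, Zhang \cite{Zhang} studied the associated flow
\begin{equation}\label{QPMAe}
\varphi_t=\log\frac{\Omega_\varphi^n}{\Omega^n}-F\,,\qquad \varphi(\cdot,0)=0\,,\qquad \varphi(\cdot,t)\in\mathcal H_\Omega\,.
\end{equation}

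\medskip
The purpose of this paper is to give a simpler proof of the main result of \cite{BGV}.

\begin{teor}\label{main}
Let $(M,I,J,K,g)$ be a compact HKT manifold whose hypercomplex structure is locally flat and admits a hyperk\"ahler metric $\hat g$. Put $\Theta=\Omega_{\hat g}^n$, with $\hat g$ scaled so that $\int_M\Omega^n\wedge\bar\Theta=1$. Then for every $F\in C^\infty(M)$ the flow \eqref{QPMAe} has a solution $\varphi\in C^\infty(M\times[0,\infty))$, and
$$
\tilde\varphi:=\varphi-\int_M\varphi\,\Omega^n\wedge\bar\Theta
$$
tends in $C^\infty(M)$, as $t\to\infty$, to a function $\tilde\varphi_\infty\in\mathcal H_\Omega$ which solves \eqref{QMAe} with
$$
b=\frac{\int_M\Omega^n\wedge\bar\Theta}{\int_M{\rm e}^F\Omega^n\wedge\bar\Theta}\,.
$$
\end{teor}

The proof in \cite{BGV} starts from the $C^0$ estimate for \eqref{QMAe}, which is a substantial theorem in its own right \cite{AV10,AS,Sroka,Sroka2}. It then uses local HKT potentials, the Moore determinant, an inequality of Alesker for third derivatives, a regularity theorem of Chu \cite{Chu}, two derivatives of a Mabuchi-type functional and uniqueness for \eqref{QMAe}. The theorem was later extended to other equations in \cite{GZ} and to all compact hyperk\"ahler manifolds in \cite{BGV2}. The latter paper contains the shortest earlier proof known to us. It has a simpler Laplacian estimate, whose elliptic version is given in \cite{GV25}. But it still quotes the $C^0$ estimate, from \cite{Sroka2}, and it obtains convergence from Gill's Li-Yau type Harnack inequality \cite{Gill}.

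We use no estimate from the quaternionic literature and no Li-Yau inequality. The point is that the Laplacian estimate is {\em linear} in $\sup|\tilde\varphi|$, whereas the oscillation of any function whose Laplacian is bounded below grows {\em sublinearly} with the supremum of its Laplacian. So the Laplacian estimate closes by itself. Apart from short-time existence, the only nonlinear result we quote is the classical Evans-Krylov theorem, on which \cite{BGV,BGV2} also rest through \cite{Chu}.

\medskip
The proof is organized as follows.
\begin{enumerate}
\item[Step 1.] The maximum principle bounds $\varphi_t$ (Lemma \ref{varphit}).

\vspace{0.2cm}
\item[Step 2.] A second application of it bounds $\tilde\varphi$ and its Laplacian at once (Lemma \ref{key}).

\vspace{0.2cm}
\item[Step 3.] The Evans-Krylov and Schauder estimates give all higher bounds and long-time existence (Lemma \ref{higher}).

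\vspace{0.2cm}
\item[Step 4.] With respect to the fixed measure ${\rm e}^F\Omega^n\wedge\bar\Theta$, the function ${\rm e}^{\varphi_t}$ has mean $b$ and exponentially decaying variance. This gives convergence and identifies the limit (Lemma \ref{conv}).
\end{enumerate}

Several ingredients are borrowed. Step 1 is as in \cite{Cao,BGV}. The test function in Step 2 is essentially that of \cite{BGV2,GV25}; our contribution is the observation that it makes the $C^0$ estimate unnecessary. Weinkove \cite{Weinkove} already deduced a zero order estimate from a second order one for the $J$-flow, where the dependence is exponential and he uses Moser iteration. Absorption by interpolation is used in \cite{BFV,Fusi,GV24} to bound the gradient, once a $C^0$ estimate has been proved separately. The concave extension in Step 3 is the device of \cite{YWang,TWWY}, written as an explicit formula. Step 4 is a variant of the energy argument of Cao \cite{Cao}, in which the measure moves with time.

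\begin{rem}{\em
Rescaling $\hat g$ changes neither the flow nor $b$, so the condition $\int_M\Omega^n\wedge\bar\Theta=1$ is no restriction. It is left implicit in \cite{BGV}, but it is needed for $\tilde\varphi$ to converge, as the solution $\varphi=-t$ for $F=1$ shows. We shall in fact prove that $\varphi-t\log b$ converges, a statement which involves no normalization.}
\end{rem}

\section{Preliminaries}
Let $(M,I,J,K,g)$ be a compact HKT manifold with a compatible hyperk\"ahler metric $\hat g$, and let $\Theta=\Omega_{\hat g}^n$. We write $\nabla$ for the Levi-Civita connection of $\hat g$ and $\Delta=\tr\nabla^2$, both on functions and on tensors. Using $\hat g$, we identify symmetric bilinear forms with self-adjoint endomorphisms, and we denote by $G$ the endomorphism given by $g$. The average
$$
\p(N):=\tfrac14\big(N+N(I\cdot,I\cdot)+N(J\cdot,J\cdot)+N(K\cdot,K\cdot)\big)
$$
is the orthogonal projection of symmetric forms onto hyperhermitian ones, which correspond to the endomorphisms commuting with $I,J,K$. In particular
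\begin{equation}\label{proj}
\tr(B\,\p(N))=\tr(BN)\qquad\text{for every hyperhermitian }B\,.
\end{equation}

The first lemma expresses the equation in real terms. Its content is well known (cf. \cite{AV06,BGV}).

\begin{lem}\label{real}
A function $\varphi$ lies in $\mathcal H_\Omega$ if and only if $U:=G+\p(\nabla^2\varphi)$ is positive definite. In this case $U$ is the endomorphism given by $g_\varphi$, and
\begin{equation}\label{det}
\Omega_\varphi^n=(\det U)^{1/4}\,\Theta\,.
\end{equation}
Moreover, the operator $L\psi:=\frac14\tr(U^{-1}\nabla^2\psi)$ satisfies
\begin{equation}\label{stokes}
\int_M(L\psi)\,\Omega_\varphi^n\wedge\bar\Theta=0\qquad\text{for every }\psi\in C^\infty(M)\,.
\end{equation}
\end{lem}
\begin{proof}
Let $X,Y$ be of type $(1,0)$, so that $JX,JY$ are of type $(0,1)$. Then $\partial_J\varphi(Y)=-d\varphi(JY)$. Since $\nabla$ is torsion-free and preserves $I$ and $J$,
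$$
\partial\partial_J\varphi(X,Y)=\nabla^2\varphi(JX,Y)-\nabla^2\varphi(X,JY)=2\,\p(\nabla^2\varphi)(JX,Y)\,.
$$
Thus $\Omega_\varphi$ corresponds to $U$ under \eqref{Omega_g}.

As $U$ commutes with $I,J,K$, each tangent space is an orthogonal sum of $n$ quaternionic lines, on which $U$ acts by scalars $\lambda_1,\dots,\lambda_n$. Accordingly $\Omega_{\hat g}=\sum\Omega_r$ and $\Omega_\varphi=\sum\lambda_r\Omega_r$, with $\Omega_r^2=0$. Hence $\Omega_\varphi^n=\lambda_1\cdots\lambda_n\,\Theta$, which is \eqref{det}.

Differentiating \eqref{det} in the direction $\psi$ and using \eqref{proj} gives $(L\psi)\,\Omega_\varphi^n=n\,\partial\partial_J\psi\wedge\Omega_\varphi^{n-1}$. Since $\partial\Omega_\varphi=0$ and $d\Theta=0$, the integrand in \eqref{stokes} is the differential of the $(2n-1,2n)$-form $n\,\partial_J\psi\wedge\Omega_\varphi^{n-1}\wedge\bar\Theta$.
\end{proof}

The following linear fact takes the place of the $C^0$ estimate. We set $m=4n$.

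\begin{lem}\label{sublinear}
If $u\in C^\infty(M)$ satisfies $-c\leq\Delta u\leq\Lambda$, where $0<c\leq\Lambda$, then
$$
\osc u\leq C\Lambda^{1-1/m}
$$
with $C$ depending only on $(M,\hat g)$ and $c$.
\end{lem}
\begin{proof}
Since $\Delta u$ has integral zero, $\int_M|\Delta u|\leq2c\,{\rm Vol}(M)$, and so
$$
\int_M|\Delta u|^m\leq 2c\,{\rm Vol}(M)\,\Lambda^{m-1}\,.
$$
The difference between $u(x)$ and the mean of $u$ is $-\int_M\Gamma(x,\cdot)\Delta u$, where the Green function of $\hat g$ satisfies $|\Gamma(x,y)|\leq C\,{\rm dist}(x,y)^{2-m}$ \cite[Theorem 4.13]{Aubin}. Hence $\Gamma(x,\cdot)$ is bounded in $L^{m/(m-1)}$ uniformly in $x$, and H\"older's inequality concludes the proof.
\end{proof}

Finally, we state the parabolic Evans-Krylov theorem \cite{Evans,Krylov}; for this form see \cite[Theorems 1.1 and 4.13]{LWang}. Let $\mathbb B_r\subset\R^m$ be the ball of radius $r$, let $Z_r=\mathbb B_r\times(-r^2,0]$, and let $D^2$ denote the Euclidean Hessian.

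\begin{teor}\label{EK}
Let $\Phi\colon{\rm Sym}(m,\R)\times\mathbb B_r\to\R$ be concave in the first variable. Assume that there is $\kappa\geq1$ such that, for all $N$, all $P\geq0$ and all $x,y$,
\begin{gather*}
\kappa^{-1}\tr P\leq\Phi(N+P,x)-\Phi(N,x)\leq\kappa\tr P\,,\\
|\Phi(0,x)|\leq\kappa\,,\qquad|\Phi(N,x)-\Phi(N,y)|\leq\kappa\,(1+|N|)\,|x-y|\,.
\end{gather*}
Then there are $\alpha\in(0,1)$ and $C$, depending only on $m,\kappa,r$, such that every smooth solution of $u_t=\Phi(D^2u,x)$ in $Z_r$ satisfies
$$
\|u\|_{C^{2+\alpha,1+\alpha/2}(Z_{r/2})}\leq C\big(1+\sup\nolimits_{Z_r}|u|\big)\,.
$$
\end{teor}

\section{Proof of the Result}
We work under the assumptions of Theorem \ref{main}. A hypercomplex structure is preserved by exactly one torsion-free connection \cite{Obata}. In a chart modelled on $\H^n$, therefore, $\nabla$ is the trivial connection, and after a linear change of coordinates $\hat g$ is Euclidean and $\p$ is constant. We call such coordinates {\em flat}.

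By Lemma \ref{real}, the flow \eqref{QPMAe} reads
\begin{equation}\label{flow}
\varphi_t=\tfrac14\log\det U-f\,,\qquad U=G+\p(\nabla^2\varphi)>0\,,\qquad f:=F+\tfrac14\log\det G\,.
\end{equation}
The linearization of the right-hand side is the elliptic operator $L$, so there is a smooth solution on a maximal interval $[0,T)$, $T>0$. The letter $C$ stands for positive constants independent of the point of $M\times[0,T)$.

\begin{lem}\label{varphit}
We have $|\varphi_t|+|\tilde\varphi_t|\leq C$ and $C^{-1}\leq\det U\leq C$.
\end{lem}
\begin{proof}
Differentiating \eqref{flow} gives $\varphi_{tt}=L\varphi_t$, so $|\varphi_t|\leq\max|F|$ by the maximum principle. The other bounds follow from the definition of $\tilde\varphi$ and from \eqref{flow}.
\end{proof}

\begin{lem}\label{key}
We have $|\tilde\varphi|\leq C$ and $C^{-1}\Id\leq U\leq C\,\Id$.
\end{lem}
\begin{proof}
Derivatives commute in flat coordinates, so \eqref{proj} gives
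\begin{equation}\label{commute}
\tr(U^{-1}\Delta U)=\tr(U^{-1}\Delta G)+4L\Delta\varphi\,.
\end{equation}
The concavity of $\log\det$ implies $\Delta\log\det U\leq\tr(U^{-1}\Delta U)$. Applying $\Delta$ to \eqref{flow} we thus get
$$
(\partial_t-L)\Delta\varphi\leq\tfrac14\tr(U^{-1}\Delta G)-\Delta f\,.
$$
Also $L\tilde\varphi=\frac14\tr\big(U^{-1}(U-G)\big)=n-\frac14\tr(U^{-1}G)$. Choose a constant $A>0$ with $AG-\Delta G\geq4\,\Id$ on $M$, and set
$$
Q=\Delta\varphi-A\tilde\varphi\,.
$$
By Lemma \ref{varphit},
\begin{equation}\label{Q}
(\partial_t-L)Q\leq-\tr U^{-1}+An-A\tilde\varphi_t-\Delta f\leq C-\tr U^{-1}\,.
\end{equation}

Let $T'<T$, and let $(x_0,t_0)$ be a maximum point of $Q$ on $M\times[0,T']$; no constant below depends on $T'$. We claim that $\Delta\varphi(x_0,t_0)\leq C$. This is clear if $t_0=0$. If $t_0>0$, the left-hand side of \eqref{Q} is non-negative at $(x_0,t_0)$, so there the eigenvalues of $U$ are at least $C^{-1}$. Since $\det U\leq C$, they are also bounded above. As $\Delta\varphi=\tr U-\tr G$, the claim follows.

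Now let $c=\max_M\tr G$, so that $\Delta\varphi\geq-c$ everywhere, and put
$$
\Lambda=c+\max_{M\times[0,T']}\Delta\varphi\,,\qquad S=\max_{M\times[0,T']}|\tilde\varphi|\,.
$$
The inequality $Q\leq Q(x_0,t_0)$ gives $\Lambda\leq C+2AS$. At each time $\tilde\varphi$ vanishes somewhere, so Lemma \ref{sublinear} gives $S\leq C\Lambda^{1-1/m}$. Therefore
$$
\Lambda\leq C+C\Lambda^{1-1/m}\,,
$$
which bounds $\Lambda$, and then $S$. In particular $\tr U\leq C$ on $M\times[0,T)$, and $\det U\geq C^{-1}$ yields the lower bound for $U$.
\end{proof}

\begin{lem}\label{higher}
For every $k$ the norm $\|\tilde\varphi(\cdot,t)\|_{C^k(M)}$ is bounded on $[0,T)$, and $T=\infty$.
\end{lem}
\begin{proof}
Fix a small $r$ with $r^2<T$ and finitely many flat coordinate balls $\mathbb B_r$ such that the balls $\mathbb B_{r/2}$ cover $M$. By Lemma \ref{key}, in these charts $U^{-1}$ stays in a fixed compact set $\mathcal B$ of positive definite matrices. Define
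$$
\Phi(N,x)=\frac14\min_{B\in\mathcal B}\Big\{\tr\big(B\,(G(x)+\p(N))\big)-\log\det B-m\Big\}-f(x)\,.
$$
The inequality $\log s\leq s-1$, applied to the eigenvalues of $BU$, gives
$$
\log\det U\leq\tr(BU)-\log\det B-m\,,
$$
with equality for $B=U^{-1}$. Hence $\varphi_t=\Phi(D^2\varphi,x)$. Being a minimum of affine functions of $N$, the function $\Phi$ is concave in $N$. It satisfies the remaining hypotheses of Theorem \ref{EK} because $\mathcal B$ is compact, the data are smooth, $\p$ is linear, and $\p(P)\geq P/4$ for $P\geq0$.

For $s\in[r^2,T)$ we apply Theorem \ref{EK} to
$$
u(x,t)=\varphi(x,s+t)-\int_M\varphi(\cdot,s)\,\Omega^n\wedge\bar\Theta\,,
$$
which is bounded on $Z_r$ independently of $s$, by Lemmas \ref{varphit} and \ref{key}. Since $\varphi$ is smooth on $M\times[0,r^2]$, we obtain uniform parabolic H\"older bounds for $\nabla^2\varphi$ on $M\times[0,T)$, and hence for the coefficients of $L$. The interior Schauder estimates, applied to the successive space derivatives of \eqref{flow}, then bound $\tilde\varphi$ in every $C^k(M)$.

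By \eqref{flow}, $\varphi_t$ is bounded in every $C^k(M)$ as well. If $T$ were finite, $\varphi(\cdot,t)$ would thus have a smooth limit as $t\to T$, lying in $\mathcal H_\Omega$ by Lemma \ref{key}. Restarting the flow from this limit would contradict the maximality of $T$.
\end{proof}

\begin{lem}\label{conv}
As $t\to\infty$, the function $\varphi-t\log b$ converges in $C^\infty(M)$ to some $\varphi_\infty\in\mathcal H_\Omega$, and $(\varphi_\infty,b)$ solves \eqref{QMAe}.
\end{lem}
\begin{proof}
Consider the function $\rho={\rm e}^{\varphi_t}$ and the time-independent volume form $\nu={\rm e}^F\Omega^n\wedge\bar\Theta$. The flow says that $\rho\,\nu=\Omega_\varphi^n\wedge\bar\Theta$, so \eqref{stokes} becomes $\int_M(L\psi)\,\rho\,\nu=0$. From $\varphi_{tt}=L\varphi_t$ we get
$$
\rho_t=\rho\,L\varphi_t=L\rho-\frac{1}{4\rho}\,|d\rho|^2_{g_\varphi}\,.
$$
The first expression shows that $\int_M\rho_t\,\nu=0$. Since $\rho={\rm e}^{-F}$ at $t=0$, the $\nu$-mean of $\rho$ equals $b$ at all times. The second expression then gives
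$$
\frac{d}{dt}\int_M(\rho-b)^2\,\nu=2\int_M\rho_t\,\rho\,\nu=-\frac12\int_M|d\rho|^2_{g_\varphi}\,\nu\leq-2\delta\int_M(\rho-b)^2\,\nu
$$
for a constant $\delta>0$. In the last step we used $g_\varphi\leq C\hat g$ and the Poincar\'e inequality for $(M,\hat g,\nu)$. As $\rho\geq C^{-1}$, we conclude that
$$
\|\varphi_t-\log b\|_{L^2(\nu)}\leq C\|\rho-b\|_{L^2(\nu)}\leq C{\rm e}^{-\delta t}\,.
$$
Integrating in time, $\varphi-t\log b$ has a limit $\varphi_\infty$ in $L^2$. All its space derivatives are bounded by Lemma \ref{higher}, so by the Arzel\`a-Ascoli theorem the convergence is smooth. Lemma \ref{key} gives $\varphi_\infty\in\mathcal H_\Omega$, and \eqref{QMAe} follows by letting $t\to\infty$ in $\Omega_\varphi^n=\rho\,{\rm e}^F\Omega^n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The solution exists for all time by Lemma \ref{higher}. Since $\int_M\Omega^n\wedge\bar\Theta=1$, replacing $\varphi$ by $\varphi-t\log b$ does not change $\tilde\varphi$. By Lemma \ref{conv}, $\tilde\varphi$ therefore converges smoothly to $\tilde\varphi_\infty=\varphi_\infty-\int_M\varphi_\infty\,\Omega^n\wedge\bar\Theta$, and $(\tilde\varphi_\infty,b)$ solves \eqref{QMAe}.
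\end{proof}

\section{Further developments}
The same proof shows that {\em Theorem \ref{main} holds without local flatness}. This is the HKT case of \cite[Theorem 1.1]{BGV2}, and it yields the solvability of \eqref{QMAe} on hyperk\"ahler manifolds proved in \cite{DS}. These results, too, are thus independent of the $C^0$ estimate. Flat coordinates were used only twice, and we treat the two places in turn.

\medskip
The first is \eqref{commute}. Since $\p$ is parallel, by \eqref{proj} it suffices to show that
$$
\tr\big(B\,(\Delta\nabla^2\varphi-\nabla^2\Delta\varphi)\big)=0
$$
for every hyperhermitian $B$. Let $R$ be the curvature tensor of $\hat g$. As $\hat g$ is Ricci-flat, the Ricci and Bianchi identities show that the left-hand side is a constant multiple of $\sum B_{ij}R_{ikjl}(\nabla^2\varphi)_{kl}$ in an orthonormal frame. This sum vanishes by the curvature identity used in \cite{BGV2,GV25}, which can be seen as follows. Diagonalize $\nabla^2\varphi$, and split the tangent space into quaternionic eigenlines of $B$. The sum becomes a linear combination of terms $\sigma(X,Y)+\sigma(JX,Y)$, where
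$$
\sigma(X,Y):=R(X,Y,X,Y)+R(IX,Y,IX,Y)=R(X,IX,Y,IY)
$$
by the first Bianchi identity. Since $R$ is $J$-invariant in its first two arguments,
$$
\sigma(JX,Y)=-R(JX,JIX,Y,IY)=-\sigma(X,Y)\,,
$$
and \eqref{commute} follows.

\medskip
The second is the choice of charts in Lemma \ref{higher}. Use instead the real and imaginary parts of $I$-holomorphic coordinates. Since $\hat g$ is K\"ahler, $\nabla^2\varphi$ and $D^2\varphi$ have the same $I$-invariant part, so $\p(\nabla^2\varphi)=\p(D^2\varphi)$. Equation \eqref{flow} keeps its form when $G$ and $U$ denote the coordinate matrices of $g$ and $g_\varphi$, because it involves only the ratio of their determinants. The linear map $\p$ now depends smoothly on $x$, which Theorem \ref{EK} allows, and it still satisfies $\p(P)\geq P/4$ for $P\geq0$. The proof of Lemma \ref{higher} therefore applies without change.

\end{document}
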